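\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\rgot}{\mathfrak{r}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spinc}{\mathrm{Spin}^{c}}

\begin{document}

\title[$K$-multiplicities by cobordism]
{The $K$-multiplicities of the discrete series by cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

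\begin{abstract}
We give a short proof of Paradan's theorem that the $K$-multiplicities of a
discrete series representation are $\spinc$ indices of reduced spaces of its
coadjoint orbit. A straight-line homotopy of the moment map makes each reduced
space cobordant to a union of toric orbifolds, one for each term of Blattner's
formula.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and statement of the results}

The multiplicity of a $K$-type in a discrete series representation has two
descriptions. Blattner's formula gives it as an alternating sum over the Weyl
group. Paradan's theorem \cite{Paradan03} gives it as the index of a Dirac
operator on a symplectic quotient. In this paper we pass from the first to the
second by an explicit cobordism.

\subsection{Discrete series and Blattner's formula}

Fix a connected semisimple real Lie group $G$ with finite center, a maximal
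compact subgroup $K$, and a maximal torus $T\subset K$ which we suppose to be a
Cartan subgroup of $G$. Write $\ggot=\kgot\oplus\pgot$ for the Cartan
decomposition and $(-,-)$ for minus the Killing form. We use this form to
identify $\ggot,\kgot,\tgot$ with their duals. Let $\Lambda\subset\tgot$ be the
lattice of real weights, $W$ the Weyl group of $(K,T)$, $\tgot_+$ a closed Weyl
chamber for $K$, and $\Lambda_+=\Lambda\cap\tgot_+$.

Let $\lambda\in\tgot_+$ be the Harish-Chandra parameter of a discrete series
representation $\Hcal_\lambda$. It is orthogonal to no root, and we call a root
$\alpha$ positive if $(\alpha,\lambda)>0$. Let $\rho_c$ and $\rho_n$ be the half
sums of the compact and of the non-compact positive roots, and
$\rho=\rho_c+\rho_n$. Then $\lambda-\rho\in\Lambda$. We list the non-compact
positive roots as $\alpha_1,\dots,\alpha_n$ and put
\begin{equation}\label{eq.partition}
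\Pcal(\nu)=\#\Big\{a\in\Z_{\geq0}^n\ :\ \sum_j a_j\alpha_j=\nu\Big\}.
\end{equation}
For $\mu\in\Lambda_+$, let $\mm_\mu(\lambda)$ be the multiplicity in
$\Hcal_\lambda$ of the $K$-type with highest weight $\mu$. As in
\cite{Paradan03}, our input from representation theory is Blattner's formula.

\begin{theo}[Hecht--Schmid \cite{Hecht-Schmid}; see also \cite{DHV}]
\label{th.blattner}
For $\mu\in\Lambda_+$,
$$
\mm_\mu(\lambda)=\sum_{w\in W}(-1)^w\,
\Pcal\big(w(\mu+\rho_c)-\lambda-\rho_n\big).
$$
\end{theo}

\subsection{Quantization of the reduced spaces}\label{intro.reduced}

The orbit $M=G\cdot\lambda\simeq G/T$ has the symplectic form
$\omega_m(X\cdot m,Y\cdot m)=(m,[X,Y])$. The moment map $\Phi:M\to\kgot$ of the
$K$-action is the projection along $\pgot$. It is proper, and we set
$\Delta=\Phi(M)\cap\tgot_+$. Let $J$ be the invariant complex structure on $M$
whose weights at $\lambda$ are the positive roots. We give $M$ its
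{\em symplectic} orientation and the spinor bundle
\begin{equation}\label{eq.S}
\Scal=\wedge_J\T M\otimes(G\times_T\C_{\lambda-\rho}).
\end{equation}
Its determinant line bundle is $L_{2\omega}=G\times_T\C_{2\lambda}$.

Write $\ggot=\ggot'\oplus\ggot''$, where $\ggot'$ is the sum of the compact
simple ideals, and split $\tgot=\tgot'\oplus\tgot''$ accordingly. The $\alpha_j$
span $\tgot''$, since a vector orthogonal to all of them commutes with
$\pgot+[\pgot,\pgot]=\ggot''$. Also $\Delta\subset\lambda+\tgot''$, since an
adjoint orbit of $\ggot'$ meets the Weyl chamber only once.

We call a point $\xi$ in the interior of $\tgot_+$ a {\em regular level} if
$\exp(\tgot'')$ acts locally freely on $\Phi^{-1}(\xi)$, which is allowed to be
empty. When $G$ has no compact factor, this just says that $\xi$ is a regular
value of $\Phi$. In general the non-empty regular levels are the generic
quasi-regular values used in \cite[\S4.2]{Paradan03}.

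At a regular level, $M_\xi=\Phi^{-1}(\xi)/T$ is a compact symplectic orbifold.
For $\mu\in\Lambda_+$ with $\xi\in\mu+\rho_c+\tgot''$, the bundle
$\Scal\otimes\C_{-\mu}$ induces a $\spinc$ structure on $M_\xi$, with the
symplectic orientation and with determinant line bundle
$(L_{2\omega}|_{\Phi^{-1}(\xi)}\otimes\C_{-2(\mu+\rho_c)})/T$. We give the
construction in Subsections \ref{subsec.reduction} and \ref{subsec.compact}.
Let $\Qcal(M_\xi,\mu)\in\Z$ be the index of its Dirac operator.

\begin{theo}[Paradan {\cite[Theorem 1.5 and Proposition 5.2]{Paradan03}}]
\label{th.paradan}
Let $\mu\in\Lambda_+$.

(i) If $\mu+\rho_c$ is a regular level, then
$\mm_\mu(\lambda)=\Qcal(M_{\mu+\rho_c},\mu)$.

(ii) In every case, $\Qcal(M_\xi,\mu)$ takes the same value at all regular levels
$\xi\in\mu+\rho_c+\tgot''$ near $\mu+\rho_c$, and this value is
$\mm_\mu(\lambda)$.

(iii) If $\mm_\mu(\lambda)\neq0$, then $\mu+\rho_c$ lies in the relative
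interior of $\Delta$.
\end{theo}

\subsection{Earlier proofs}

We know of three. Paradan \cite{Paradan03} uses Blattner's formula to identify
$\Hcal_\lambda|_K$ with the index of a transversally elliptic symbol on $M$. He
then proves a non-compact `quantization commutes with reduction' theorem, by
localization on the critical set of the square of the moment map of
$M\times\overline{K\cdot(\mu+\rho_c)}$. A separate estimate shows that these
critical sets are compact.

Duflo and Vergne \cite{Duflo-Vergne} start instead from the character formulas
of Rossmann and Bouaziz, taken near finitely many points $s\in T$. They recover
the multiplicities from the Duistermaat--Heckman measures of the fixed point sets
$M^s$, by the deconvolution theorem for box splines of Dahmen--Micchelli and
De Concini--Procesi--Vergne. The resulting sum is then recognized as an orbifold
index.

Hochs, Song and Yu \cite{HSY1,HSY2} realize $\Hcal_\lambda|_K$ by a deformed
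Dirac operator, and apply a general `quantization commutes with reduction'
theorem for non-compact $\spinc$ manifolds.

Each of these methods yields more than Theorem \ref{th.paradan}: other
Hamiltonian manifolds, other compact subgroups, or other tempered
representations. We do not treat those extensions.

\subsection{The results}

We prove Theorem \ref{th.paradan} with an explicit neighborhood in {\em (ii)},
which depends neither on $\mu$ nor on $\lambda$. Consider the polytope
$$
\Gamma=\Big\{\sum_j c_j\alpha_j\ :\ -\tfrac12\leq c_j\leq\tfrac12\Big\}.
$$
It is a neighborhood of $0$ in $\tgot''$. It is $W$-invariant, because $W$
permutes the $\pm\alpha_j$.

\begin{theo}\label{th.main}
Let $\mu\in\Lambda_+$. For every regular level $\xi\in\mu+\rho_c+\Gamma$,
$$
\mm_\mu(\lambda)=\Qcal(M_\xi,\mu).
$$
\end{theo}

Parts {\em (i)} and {\em (ii)} of Theorem \ref{th.paradan} are special cases. If
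$\mm_\mu(\lambda)\neq0$, Theorem \ref{th.main} shows that no level
$\xi\in\mu+\rho_c+\tgot''$ near $\mu+\rho_c$ is empty. As
$\Delta\subset\lambda+\tgot''$, this gives {\em (iii)}.

\subsection{Outline of the proof}

The Cartan decomposition identifies $M$ with $K\times_T\pgot$, and then
$\Phi([k,X])=k\cdot\cosh(\ad X)\lambda$. Let $z_j$ be the root coordinates of
$X$. We join $\Phi$ by a straight line to the map
$$
\Psi([k,X])=k\cdot\Big(\lambda+\frac12\sum_j|z_j|^2\alpha_j\Big).
$$
There are three things to see.

$[1]$ The homotopy is proper, because $\cosh u\geq1+u^2/2$. So $M_\xi$ is
cobordant to $\Psi^{-1}(\xi)/T$.

$[2]$ The expression in parentheses lies in $\tgot$, and
$K\cdot\xi\cap\tgot=W\xi$. So $\Psi^{-1}(\xi)/T$ is a disjoint union of toric
orbifolds indexed by $W$.

$[3]$ The index of the orbifold attached to $w$ is the term attached to $w$ in
Blattner's formula.

All the indices in this argument are taken on compact orbifolds. Besides Theorem
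\ref{th.blattner}, we use only the cobordism invariance of the index and textbook
facts on toric varieties and polyhedra. No localization formula, deconvolution
formula or `quantization commutes with reduction' theorem is needed, and singular
values of $\Phi$ require no separate argument.

Several ingredients are borrowed. Proper cobordisms, and their use to compare
reduced spaces with toric orbifolds, are due to Ginzburg, Guillemin and Karshon
\cite{GGK96,Karshon,GGK02}. The closest antecedent of $[1]$ and $[2]$ is an
example of Meinrenken and Woodward \cite[Example 2.4]{MW}. They deform the moment
map of $K\cdot\mu\times N\simeq K\times_TN$, for a compact Hamiltonian
$K$-manifold $N$, and get an alternating sum over $W$ for the volumes of the
reduced spaces. The map $\Psi$ is Paradan's local model of $\Phi$ near
$K\cdot\lambda$ \cite[\S5.2]{Paradan03}, and a related linearization occurs in
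\cite[\S4]{HSY1}. In those papers it serves to compute an equivariant index on
$M$, whereas we apply it globally to the level sets. Finally, the link between
partition functions and toric orbifolds in $[3]$ is known \cite{Guillemin}, as is
the role of $\Gamma$ \cite{DM,Szenes-Vergne,Paradan04}. We prove what we need by
Demazure's weight-by-weight computation of cohomology
(see \cite[\S9.1]{CLS}) and an identity of Brianchon--Gram type.

Section \ref{sec.reduction} sets up the cobordism, Section \ref{sec.toric}
contains the toric computation, and Section \ref{sec.discrete} applies both to
$G\cdot\lambda$.

\bigskip

\begin{center}{\bf Notation}\end{center}

\begin{itemize}
\item[] $Y\cdot m$ : the tangent vector $\frac{d}{dt}\exp(tY)\cdot m|_{t=0}$;
moment maps satisfy $d(\Phi,Y)=\omega(Y\cdot m,-)$
\item[] $\C_\nu$ : the line on which $\exp H\in T$ acts by $e^{i(\nu,H)}$
\item[] $\rgot$ : the orthogonal complement of $\tgot$ in $\kgot$
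\item[] $\rgot_\xi$ : for $\xi\in\tgot$ with stabilizer $K_\xi=T$, the space
$\rgot$ with the complex structure whose weights are the compact roots positive
on $\xi$
\item[] $\wedge E$ : the complex exterior algebra of $E$, as a Clifford module
\item[] $[\,\cdots]$ : around a condition, $1$ if it holds and $0$ otherwise.
\end{itemize}

\section{$\spinc$ reduction and proper homotopies}\label{sec.reduction}

\subsection{$\spinc$ structures}

We recall some standard facts; see \cite[Appendix D]{GGK02}. A $\spinc$ structure
on a Euclidean bundle $F$ of even rank amounts to an orientation and a bundle
$\Scal_F$ of irreducible complex Clifford modules. The orientation determines the
grading of $\Scal_F$. We therefore write spinor bundles without grading and keep
track of orientations separately. Reversing the orientation changes the sign of
the index. A homotopy of the data, such as a change of metric, does not change
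the index.

Let $F$ be a $\spinc$ bundle of any rank, and $E\subset F$ a subbundle with a
complex structure. Then $F/E$ has a unique $\spinc$ structure whose sum with that
of $E$ is the structure of $F$. In even rank it is characterized by
$\Scal_F=\Scal_{F/E}\otimes\wedge E$, where $E$ has its complex orientation. All
of this holds equivariantly.

Suppose that $T$ acts locally freely on a compact manifold $Z$, with quotient map
$\pi$. A $\spinc$ structure on the orbifold $Z/T$ is an equivariant one on
$\pi^*\T(Z/T)=\T Z/\tgot$, and its Dirac operator acts on the $T$-invariant
spinors. The index is a cobordism invariant:

\begin{theo}\label{th.cobordism}
Let $Z$ be a compact manifold with boundary, with a locally free action of $T$.
If $Z/T$ is odd-dimensional and has a $\spinc$ structure, then the Dirac operator
of the induced structure on $\partial Z/T$ has index zero.
\end{theo}

See Braverman's Appendix J in \cite{GGK02}, or \cite{Farsi}. The theorem also
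follows from Kawasaki's index formula \cite{Kawasaki81} and Stokes' theorem.

\subsection{Reduced spaces of an equivariant map}\label{subsec.reduction}

In the rest of this section, $M$ is any even-dimensional $K$-manifold with an
equivariant $\spinc$ structure, and $\Scal$ is its spinor bundle. Let
$\Psi:M\to\kgot$ be smooth, proper and equivariant. We call $\xi\in\tgot$
{\em good} for $\Psi$ if $K_\xi=T$, if $\xi$ is a regular value of $\Psi$, and if
$T$ acts locally freely on $Z=\Psi^{-1}(\xi)$. For a moment map the third
condition follows from the second, since the image of $d\Psi_m$ is
$\kgot_m^\perp$.

Let $\xi$ be good. Choose a $T$-invariant bundle map
$\sigma:Z\times\tgot\to\T M|_Z$ such that each $d\Psi\circ\sigma_m$ is a positive
definite symmetric endomorphism of $\tgot$. Such maps form a non-empty convex
set. Define the $T$-equivariant bundle map
$$
\iota_m:\rgot_\xi\oplus\tgot_\C\longrightarrow\T_mM,\qquad
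(Y,H+iH')\longmapsto(Y+H)\cdot m+\sigma_m(H')\qquad(m\in Z).
$$
The composite $d\Psi\circ\iota_m$ sends $(Y,H+iH')$ to
$[Y,\xi]+d\Psi(\sigma_mH')$. It is onto $\kgot$, with kernel $\tgot$. Since the
action is locally free, $\iota$ is injective and its cokernel is $\T Z/\tgot$.

\begin{defi}\label{def.Q}
For $\mu\in\Lambda$, we give $Z/T$ the quotient orientation and the spinor bundle
$\Scal_{\xi,\mu}$ determined by
\begin{equation}\label{eq.reduction}
\Scal|_Z\otimes\C_{-\mu}
=\pi^*\Scal_{\xi,\mu}\otimes\wedge\rgot_\xi\otimes\wedge\tgot_\C .
\end{equation}
We write $\Qcal(\Psi;\xi,\mu)$ for the index of its Dirac operator. It is $0$ if
$Z$ is empty.
\end{defi}

As $\Psi$ is proper, the good values form an open subset of $\tgot$, over which
the level sets form a locally trivial family of $T$-manifolds. Hence
$\Qcal(\Psi;\xi,\mu)$ is {\em locally constant} in $\xi$.

\begin{lem}\label{lem.orientation}
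If $\Psi$ is the moment map of a symplectic form $\omega$ which orients $M$, then
the orientation of Definition \ref{def.Q} is the symplectic orientation of $Z/T$.
\end{lem}

{\em Proof.} For $Y,Y'\in\kgot$ and $H\in\tgot$ we have
$$
\omega(Y\cdot m,Y'\cdot m)=([\xi,Y],Y'),\qquad
\omega(Y\cdot m,\sigma_mH)=(Y,d\Psi(\sigma_mH)).
$$
So the form $\iota^*\omega$ makes $\rgot_\xi$ orthogonal to $\tgot_\C$, and it is
compatible with the complex structure of $\rgot_\xi$. It vanishes on $\tgot$, and
pairs $\tgot$ with $i\tgot$ by a positive definite matrix. It is therefore
non-degenerate and defines the complex orientation. The $\omega$-orthogonal of
the image of $\iota$ lies in $(\kgot\cdot m)^\omega=\T_mZ$, and it projects
symplectically onto $\T_mZ/\tgot$. $\Box$

\medskip

When $G$ has no compact factor, the integer $\Qcal(M_\xi,\mu)$ of the
introduction is by definition $\Qcal(\Phi;\xi,\mu)$, computed with the spinor
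bundle (\ref{eq.S}). The $\spinc$ structure is that of \cite[\S4.2]{Paradan03},
where the factors $\rgot_\xi$ and $\tgot_\C$ are removed one after the other; see
also \cite[\S2.1]{HSY2}. Its determinant line bundle is the one announced,
because $\det\rgot_\xi=\C_{2\rho_c}$ for $\xi\in\tgot_+$.

\subsection{Invariance under proper homotopies}

\begin{prop}\label{prop.homotopy}
Let $F:[0,1]\times M\to\kgot$ be smooth, proper and equivariant, and put
$F_s=F(s,-)$. Suppose that $T$ acts locally freely on $F^{-1}(\xi)$ for a dense
set of $\xi\in\tgot$. Then $\Qcal(F_0;\xi,\mu)=\Qcal(F_1;\xi,\mu)$ whenever $\xi$
is good for both $F_0$ and $F_1$.
\end{prop}

{\em Proof.} By properness and Sard's theorem, the regular values of $F$ form an
open dense subset of $\kgot$. This subset is $K$-invariant, so its intersection
with $\tgot$ is open and dense in $\tgot$. Both indices are locally constant in
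$\xi$. After moving $\xi$ slightly, we may thus suppose that it is also a regular
value of $F$, and that $T$ acts locally freely on $Z=F^{-1}(\xi)$.

Now $Z$ is a compact manifold with boundary
$F_0^{-1}(\xi)\sqcup F_1^{-1}(\xi)$. Apply the construction of Subsection
\ref{subsec.reduction} to $[0,1]\times M$, with the product $\spinc$ structure
twisted by $\C_{-\mu}$, and with $\sigma$ tangent to $M$ along $\partial Z$. We
get a $\spinc$ structure on $Z/T$. On the two ends it induces the structures of
Definition \ref{def.Q}, with the orientation reversed at $s=0$. Theorem
\ref{th.cobordism} gives the result. $\Box$

\section{Quantization of toric orbifolds}\label{sec.toric}

Let $T$ act on $V=\C^n$ with the weights $-\alpha_1,\dots,-\alpha_n$. The moment
map of the standard symplectic form is
$$
q(z)=\frac12\sum_j|z_j|^2\alpha_j .
$$
It is proper, since $(\alpha_j,\lambda)>0$ for all $j$. We apply Definition
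\ref{def.Q} with $K=T$, the complex orientation of $V$, and the spinor bundle
$V\times\wedge V$.

\begin{prop}\label{prop.toric}
Let $\nu\in\Lambda$, and let $\eta$ be a regular value of $q$ of the form
$\eta=\nu+\sum_jc_j\alpha_j$ with $0\leq c_j\leq1$. Then
$\Qcal(q;\eta,\nu)=\Pcal(\nu)$.
\end{prop}

{\em Proof.} Consider the affine space and the compact, possibly empty, polytope
$$
A=\Big\{y\in\R^n:\sum_jy_j\alpha_j=\eta\Big\},\qquad P=A\cap\R^n_{\geq0}.
$$
For a vertex $v$ of $P$, let $U_v$ be the set of $z\in V$ such that $z_j\neq0$
whenever $v_j\neq0$. We use the usual complex description of
$N=q^{-1}(\eta)/T$: it is the projective toric orbifold $(\bigcup_vU_v)/T_\C$, and
the $U_v/T_\C$ form an affine open cover
(\cite[Chapter VII]{Audin}, \cite[Chapter 14]{CLS}).

We may take $\sigma_z(H)=i(H\cdot z)$, because
$dq(\sigma_zH)=\sum_j|z_j|^2(\alpha_j,H)\alpha_j$. Then $\iota$ is complex linear,
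and its image is the tangent space to the $T_\C$-orbit. So the spinor bundle of
$N$ is $\wedge\T N\otimes L$, where $L$ is the orbifold line bundle defined by
$\C_{-\nu}$. The index is therefore that of the Dolbeault complex of $L$, which is
the Euler characteristic of its sheaf of holomorphic sections \cite{Kawasaki79}.
By GAGA we may compute it with the algebraic alternating \v{C}ech complex of the
affine cover.

Let $\Sigma$ be a non-empty set of vertices. The sections of $L$ over
$(\bigcap_{v\in\Sigma}U_v)/T_\C$ have as a basis the Laurent monomials $z^a$, with
$\sum_ja_j\alpha_j=\nu$, which are regular on $\bigcap_{v\in\Sigma}U_v$. Thus the
\v{C}ech complex is a direct sum of finite-dimensional complexes, one for each
$a\in\Z^n$ with $\sum_ja_j\alpha_j=\nu$. Almost all of them are acyclic, since the
total cohomology is finite-dimensional. Fix such an $a$, let $e(a)$ be the Euler
characteristic of its complex, and put $I=\{j:a_j<0\}$. In view of
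(\ref{eq.partition}), it is enough to show that
\begin{equation}\label{eq.goal}
e(a)=[I=\emptyset].
\end{equation}

The monomial $z^a$ is regular on $\bigcap_{v\in\Sigma}U_v$ exactly when $\Sigma$
lies in none of the hyperplanes $\{y_j=0\}$, $j\in I$. For $B\subset I$, let $P_B$
be the face of $P$ on which $y_j=0$ for all $j\in B$. Then
\begin{equation}\label{eq.cech}
\begin{split}
e(a)&=\sum_{\Sigma\neq\emptyset}(-1)^{|\Sigma|-1}
\prod_{j\in I}\big(1-[\Sigma\subset\{y_j=0\}]\big)\\
&=\sum_{B\subset I}(-1)^{|B|}\sum_{\emptyset\neq\Sigma\subset P_B}
(-1)^{|\Sigma|-1}
=\sum_{B\subset I}(-1)^{|B|}\,[P_B\neq\emptyset].
\end{split}
\end{equation}

To evaluate this sum, introduce the polyhedra
$$
C_B=\{y\in A\ :\ y_j\geq0\ \text{for}\ j\notin I,\quad
y_j\leq0\ \text{for}\ j\in B\}.
$$
Multiply together the identities $[y_j\geq0]-[y_j=0]=1-[y_j\leq0]$ for $j\in I$,
multiply the result by $[y\in C_\emptyset]$, and expand. We obtain
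\begin{equation}\label{eq.indicator}
\sum_{B\subset I}(-1)^{|B|}[y\in P_B]=\sum_{B\subset I}(-1)^{|B|}[y\in C_B].
\end{equation}
On the span of the indicator functions of closed convex polyhedra there is a
linear form, the Euler characteristic, which takes the value $1$ on each non-empty
polyhedron \cite[\S I.7]{Barvinok}. Apply it to (\ref{eq.indicator}). By
(\ref{eq.cech}), the left side gives $e(a)$. On the right side no $C_B$ is empty:
the point $a+c$ lies in $A$, and its $j$-th coordinate is $\leq0$ for $j\in I$ and
$\geq0$ for $j\notin I$. Hence $e(a)=\sum_{B\subset I}(-1)^{|B|}$, which is
(\ref{eq.goal}). The argument includes the case $P=\emptyset$, where the \v{C}ech
complex is zero. $\Box$

\section{Application to the discrete series}\label{sec.discrete}

We return to $M=G\cdot\lambda$ and to the spinor bundle (\ref{eq.S}). Until
Subsection \ref{subsec.compact}, we suppose that $G$ has no compact factor.

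Identify $\T_\lambda M$ with $\rgot\oplus\pgot$ by $Y\mapsto Y\cdot\lambda$. On the
real root plane of a positive root $\alpha$ we have
$\ad\lambda=(\alpha,\lambda)J$, and so
$$
\omega_\lambda(Y,JY)=([\lambda,Y],JY)=(\alpha,\lambda)(JY,JY).
$$
This is positive on $\rgot$ and negative on $\pgot$. We identify $(\pgot,-J)$ with
the $T$-module $V$ of Section \ref{sec.toric}. Then
\begin{equation}\label{eq.origin}
(\T_\lambda M,J)=\rgot_\lambda\oplus\overline V,\quad
\text{while $\omega$ orients $\T_\lambda M$ as}\ \ \rgot_\lambda\oplus V .
\end{equation}

Since $G=K\exp\pgot$, the map $[k,X]\mapsto ke^X\cdot\lambda$ is a $K$-equivariant
diffeomorphism of $K\times_T\pgot$ onto $M$. As $\ad X$ exchanges $\kgot$ and
$\pgot$, we have $\Phi([k,X])=k\cdot\cosh(\ad X)\lambda$. The maps
$$
f_s:\pgot\to\kgot,\qquad
f_s(X)=(1-s)\big(\lambda+q(X)\big)+s\cosh(\ad X)\lambda\qquad(0\leq s\leq1)
$$
are $T$-equivariant. So $F_s([k,X])=k\cdot f_s(X)$ defines a $K$-equivariant
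homotopy $F$ from $\Psi:=F_0$ to $\Phi=F_1$.

\begin{prop}\label{prop.proper}
The map $F$ is proper, and $T$ acts locally freely on $F^{-1}(\xi)$ for all
$\xi\in\tgot$ outside finitely many affine hyperplanes.
\end{prop}

\begin{prop}\label{prop.split}
Let $\xi$ be an interior point of $\tgot_+$ such that $w\xi-\lambda$ is a regular
value of $q$ for every $w\in W$. Then $\xi$ is good for $\Psi$, and
$$
\Qcal(\Psi;\xi,\mu)=\sum_{w\in W}(-1)^w\,\Qcal(q;w\xi-\lambda,\nu_w),
\qquad\nu_w:=w(\mu+\rho_c)-\lambda-\rho_n .
$$
\end{prop}

We deduce the theorem first, and then prove the two propositions.

\medskip

{\em Proof of Theorem \ref{th.main}.} The index $\Qcal(\Phi;\xi,\mu)$ is locally
constant in $\xi$, the polytope $\Gamma$ is the closure of its interior, and the
critical values of $q$ lie in finitely many hyperplanes. After moving $\xi$
slightly inside $\mu+\rho_c+\Gamma$, we may therefore suppose that Proposition
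\ref{prop.split} applies. As $\Gamma$ is $W$-invariant,
$$
(w\xi-\lambda)-\nu_w=\rho_n+w(\xi-\mu-\rho_c)\ \in\ \rho_n+\Gamma
=\Big\{\sum_jc_j\alpha_j:0\leq c_j\leq1\Big\}.
$$
So Proposition \ref{prop.toric} gives $\Qcal(q;w\xi-\lambda,\nu_w)=\Pcal(\nu_w)$
for each $w$. Therefore
$$
\Qcal(\Phi;\xi,\mu)=\Qcal(\Psi;\xi,\mu)
=\sum_{w\in W}(-1)^w\Pcal(\nu_w)=\mm_\mu(\lambda).
$$
The first equality follows from Propositions \ref{prop.homotopy} and
\ref{prop.proper}, the second from Proposition \ref{prop.split}, and the third is
Blattner's formula. $\Box$

\subsection{Proof of Proposition \ref{prop.proper}}

Give $\ggot=\kgot\oplus\pgot$ the Euclidean structure equal to $(-,-)$ on $\kgot$
and to its negative on $\pgot$. For $X\in\pgot$ the operator $\ad X$ is symmetric,
so the inequality $\cosh u\geq1+u^2/2$ gives
$$
(\cosh(\ad X)\lambda,\lambda)\geq\|\lambda\|^2+\tfrac12\|[X,\lambda]\|^2 .
$$
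We also have
$$
(\lambda+q(X),\lambda)=\|\lambda\|^2+\tfrac12\sum_j(\alpha_j,\lambda)|z_j|^2,
$$
where the $z_j$ are the coordinates of $X$. The quadratic forms in $X$ on the two
right sides are positive definite, since $(\alpha_j,\lambda)>0$. Hence there is an
$\varepsilon>0$, independent of $s$, such that
$$
\|\lambda\|\,\|F_s([k,X])\|\geq(f_s(X),\lambda)\geq\varepsilon\|X\|^2 .
$$
So $F$ is proper.

The stabilizer $\tgot_X$ of $X\in\pgot$ is the orthogonal of
$\{\alpha_j:z_j\neq0\}$. There are finitely many such subspaces. Choose a non-zero
vector in each non-zero one, and call $E$ the resulting finite set. If
$H\in\tgot_X$, then $(q(X),H)=0$ and $\cosh(\ad X)H=H$, whence
$(f_s(X),H)=(\lambda,H)$.

Suppose now that $K_\xi=T$, that $F_s([k,X])=\xi$, and that $[k,X]$ has an infinite
stabilizer. Its stabilizer in $\kgot$ is $k\cdot\tgot_X$, so there is an
$H\in E\cap\tgot_X$. By equivariance $k\cdot H\in\kgot_\xi=\tgot$, and so
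$k\cdot H=wH$ for some $w\in W$. It follows that
$$
(\xi,wH)=(k\cdot f_s(X),k\cdot H)=(\lambda,H).
$$
Thus it suffices to exclude the walls of the Weyl chambers and the hyperplanes
$(\xi,wH)=(\lambda,H)$, with $w\in W$ and $H\in E$. $\Box$

\subsection{Proof of Proposition \ref{prop.split}}

We view $V$ as the fiber $\{[1,X]\}$ of $M\to K/T$, and put
$Z_w=q^{-1}(w\xi-\lambda)\subset V$. Let $n_w\in K$ represent $w\in W$. The
equation $\Psi([k,X])=\xi$ reads $\lambda+q(X)=k^{-1}\cdot\xi$. It forces
$k^{-1}\cdot\xi$ to lie in $\tgot$, so that $k^{-1}\in n_wT$ for a unique $w$. Hence
$$
\Psi^{-1}(\xi)=\coprod_{w\in W}n_w^{-1}\cdot Z_w .
$$
Translation by $n_w$ preserves the $\spinc$ structure of $M$, and carries
$\xi,\rgot_\xi,\C_{-\mu}$ to $w\xi,\rgot_{w\xi},\C_{-w\mu}$. We may therefore
study the piece indexed by $w$ on $Z_w\subset\Psi^{-1}(w\xi)$, with $(w\xi,w\mu)$ in
place of $(\xi,\mu)$.

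Trivialize $\T M|_V$ as $V\times(\rgot\oplus V)$ by $(Y,v)\mapsto Y\cdot m+v$. Along
$Z_w$ we have $d\Psi(Y,v)=[Y,w\xi]+dq(v)$, which is onto $\kgot$. Moreover $T$ acts
locally freely on $Z_w$, as it is a regular level set of the moment map $q$. So
$\xi$ is good for $\Psi$. If we take $\sigma$ tangent to $V$, the map $\iota$ of
$\Psi$ is the direct sum of the identity of $\rgot$ and the map $\iota$ of $q$.

Since $V$ contracts $T$-equivariantly to $0$, the $\spinc$ structure of $\T M|_V$ is
homotopic to the constant one given by its fiber at $0$. By (\ref{eq.S}) and
(\ref{eq.origin}), this is
$$
\wedge\rgot_\lambda\otimes\wedge\overline V\otimes\C_{\lambda-\rho},
\quad\text{with the orientation of}\ \ \rgot_\lambda\oplus V .
$$
Conjugating the complex structure of a line $\C_\alpha$ reverses its orientation,
and $\wedge\C_\alpha\simeq\wedge\overline{\C_\alpha}\otimes\C_\alpha$ as
equivariant Clifford modules. One passes from $\rgot_\lambda$ to $\rgot_{w\xi}$ by
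conjugating the lines of the positive compact roots which are negative on $w\xi$.
Their number is the length of $w$, and their sum is $\rho_c-w\rho_c$. Thus
$$
\wedge\rgot_\lambda\simeq\wedge\rgot_{w\xi}\otimes\C_{\rho_c-w\rho_c},\qquad
\wedge\overline V\simeq\wedge V\otimes\C_{2\rho_n}.
$$
Since $(\lambda-\rho)+(\rho_c-w\rho_c)+2\rho_n-w\mu=-\nu_w$, we find
$$
\Scal|_V\otimes\C_{-w\mu}\simeq(\wedge V\otimes\C_{-\nu_w})\otimes
\wedge\rgot_{w\xi},
$$
with $(-1)^w$ times the complex orientation of $V\oplus\rgot_{w\xi}$. Insert this in
(\ref{eq.reduction}) and cancel $\wedge\rgot_{w\xi}$. What remains is the
$\spinc$ structure on $Z_w/T$ which defines $\Qcal(q;w\xi-\lambda,\nu_w)$, with its
orientation multiplied by $(-1)^w$. $\Box$

\subsection{Compact factors}\label{subsec.compact}

Now let $G$ be arbitrary. Passing to a finite cover changes neither the
multiplicities nor the invariant spinors on a level set. We may thus suppose that
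$G=G'\times G''$, with the Lie algebras $\ggot',\ggot''$ of Subsection
\ref{intro.reduced}. We mark the components of all objects in the same way. Then
$M=(G'\cdot\lambda')\times M''$, and $\Hcal_\lambda$ is the tensor product of
$\Hcal_{\lambda''}$ with the irreducible $G'$-module of highest weight
$\lambda'-\rho_c'$. Let $\xi\in\mu+\rho_c+\tgot''$ be a regular level, so that
$\xi'=\mu'+\rho_c'$.

If $\mu'+\rho_c'\neq\lambda'$, then $\mm_\mu(\lambda)=0$ and $M_\xi$ is empty.

If $\mu'+\rho_c'=\lambda'$, then $\mm_\mu(\lambda)=\mm_{\mu''}(\lambda'')$, the point
$\xi''$ is a regular value of $\Phi''$, and $M_\xi=M''_{\xi''}$. The torus $T'$ acts
trivially on $\Phi^{-1}(\xi)$. Following \cite[\S4.2]{Paradan03}, the $\spinc$
structure of $M_\xi$ is defined by (\ref{eq.reduction}) with $\tgot''_\C$ in place of
$\tgot_\C$. The factor $G'\cdot\lambda'$ contributes
$\wedge\rgot'_{\lambda'}\otimes\C_{\lambda'-\rho'_c-\mu'}=\wedge\rgot'_{\xi'}$ to the
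left side of (\ref{eq.reduction}), and this cancels against the same factor on the
right. Hence $\Qcal(M_\xi,\mu)=\Qcal(M''_{\xi''},\mu'')$.

So Theorem \ref{th.main} for $G$ follows from Theorem \ref{th.main} for $G''$, which
was proved above. $\Box$

{\small
\begin{thebibliography}{99}

\bibitem{Audin} {\sc M. Audin}, {\em Torus actions on symplectic manifolds},
2nd ed., Progress in Math. 93, Birkh\"auser, 2004.

\bibitem{Barvinok} {\sc A. Barvinok}, {\em A course in convexity}, Graduate
Studies in Math. 54, Amer. Math. Soc., 2002.

\bibitem{CLS} {\sc D. Cox}, {\sc J. Little} and {\sc H. Schenck}, {\em Toric
varieties}, Graduate Studies in Math. 124, Amer. Math. Soc., 2011.

\bibitem{DM} {\sc W. Dahmen} and {\sc C. Micchelli}, The number of solutions to
linear Diophantine equations and multivariate splines, {\em Trans. Amer. Math.
Soc.} {\bf 308}, 1988, p. 509-532.

\bibitem{DHV} {\sc M. Duflo}, {\sc G. Heckman} and {\sc M. Vergne}, Projection
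d'orbites, formule de Kirillov et formule de Blattner, {\em M\'em. Soc. Math.
France} {\bf 15}, 1984, p. 65-128.

\bibitem{Duflo-Vergne} {\sc M. Duflo} and {\sc M. Vergne}, Kirillov's formula and
Guillemin-Sternberg conjecture, {\em C. R. Math. Acad. Sci. Paris} {\bf 349},
2011; arXiv:1110.0987.

\bibitem{Farsi} {\sc C. Farsi}, Orbifold index cobordism invariance,
arXiv:math/0512212.

\bibitem{GGK96} {\sc V. Ginzburg}, {\sc V. Guillemin} and {\sc Y. Karshon},
Cobordism theory and localization formulas for Hamiltonian group actions,
{\em Internat. Math. Res. Notices}, 1996; arXiv:dg-ga/9601003.

\bibitem{Guillemin} {\sc V. Guillemin}, Riemann-Roch for toric orbifolds,
{\em J. Differential Geom.} {\bf 45}, 1997, p. 53-73.

\bibitem{GGK02} {\sc V. Guillemin}, {\sc V. Ginzburg} and {\sc Y. Karshon},
{\em Moment maps, cobordisms, and Hamiltonian group actions}, with Appendix J by
M. Braverman, Math. Surveys and Monographs 98, Amer. Math. Soc., 2002.

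\bibitem{Hecht-Schmid} {\sc H. Hecht} and {\sc W. Schmid}, A proof of Blattner's
conjecture, {\em Invent. Math.} {\bf 31}, 1975, p. 129-154.

\bibitem{HSY1} {\sc P. Hochs}, {\sc Y. Song} and {\sc S. Yu}, A geometric
realisation of tempered representations restricted to maximal compact subgroups,
arXiv:1705.02088.

\bibitem{HSY2} {\sc P. Hochs}, {\sc Y. Song} and {\sc S. Yu}, A geometric formula
for multiplicities of $K$-types of tempered representations, arXiv:1805.02297.

\bibitem{Karshon} {\sc Y. Karshon}, Moment maps and non-compact cobordisms,
{\em J. Differential Geom.} {\bf 49}, 1998, p. 183-201.

\bibitem{Kawasaki79} {\sc T. Kawasaki}, The Riemann-Roch theorem for complex
$V$-manifolds, {\em Osaka J. Math.} {\bf 16}, 1979, p. 151-159.

\bibitem{Kawasaki81} {\sc T. Kawasaki}, The index of elliptic operators over
$V$-manifolds, {\em Nagoya Math. J.} {\bf 84}, 1981, p. 135-157.

\bibitem{MW} {\sc E. Meinrenken} and {\sc C. Woodward}, Moduli spaces of flat
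connections on 2-manifolds, cobordism, and Witten's volume formulas,
arXiv:dg-ga/9707018.

\bibitem{Paradan03} {\sc P.-E. Paradan}, $\spinc$-quantization and the
$K$-multiplicities of the discrete series, {\em Ann. Sci. \'Ecole Norm. Sup.}
{\bf 36}, 2003, p. 805-845. We follow the numbering of arXiv:math/0103222.

\bibitem{Paradan04} {\sc P.-E. Paradan}, Jump formulas in Hamiltonian geometry,
arXiv:math/0411306.

\bibitem{Szenes-Vergne} {\sc A. Szenes} and {\sc M. Vergne}, Residue formulae for
vector partitions and Euler-MacLaurin sums, {\em Adv. in Appl. Math.} {\bf 30},
2003; arXiv:math/0202253.

\end{thebibliography}
}

\end{document}
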